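# Identifiability of Higher-Order Restricted Latent Class Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricted latent class models relate binary responses to binary attributes through a $Q$-matrix. When the class proportions are unconstrained, identifiability requires repeated measurement of every attribute, and under many designs the proportions can be recovered only in groups. In applications the proportions are often generated from a higher-order trait by a logistic model. We show that this structure largely removes the need for design conditions. For monotone main-effect and all-effect models with at most $r$ attributes per item, *every* $Q$-matrix without a zero column gives a generically identifiable model, once the number of attributes exceeds an explicit function of $r$. The conclusion is global and covers all item, class and higher-order parameters, even when attributes outnumber items. For the DINA and DINO models, $3r+3$ items with disjoint requirements suffice. With sufficiently many attributes, the $Q$-matrix of a multi-parameter model is also identified, as the most parsimonious design that fits. As special cases, the three- and four-parameter logistic item response models with a normal trait are generically identifiable from five and six items, respectively.

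## 1. Introduction and Motivation

A restricted latent class model explains $J$ responses by $K$ binary attributes, and its $Q$-matrix records which attributes each item requires. Leaving the distribution of the attributes unconstrained costs $2^K-1$ parameters, so this distribution is often described by a second latent layer. The following are two examples.

1. *Higher-order cognitive diagnosis.* De la Torre and Douglas (2004) let a general ability govern the mastery of each skill through a logistic regression. This is a standard specification for tests with many skills.

2. *Item response models with guessing and slipping.* The three-parameter logistic (3PL) model of Birnbaum (1968) and the four-parameter logistic (4PL) model of Barton and Lord (1981) are higher-order models in which every item has an attribute of its own. The 3PL model is used throughout large-scale testing.

Identifiability theory has concentrated on unconstrained proportions. Xu (2017) gave conditions based on single-attribute items, and Gu and Xu (2019) characterized strict identifiability of the DINA model. Gu and Xu (2020) treated general designs. They showed that two-parameter models often identify only sums of class proportions, and they proved generic identifiability of multi-parameter models under conditions that need $2K+1$ items. They also showed that an attribute measured only once destroys identifiability in both families. They left two questions for later study: the parameters of deeper latent layers, which they raised for Boltzmann machines, and the learning of item-level structure. Later work weakened the design conditions or allowed $Q$ to be unknown (Gu and Xu, 2021; Gu, 2023; Lin and Xu, 2026).

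Existing results for layered models first identify the measurement layer with free proportions and then turn to the layer above (Gu and Dunson, 2023; Liu, Lee and Gu, 2025). They therefore inherit the conditions on $Q$. This approach cannot reach the 3PL and 4PL models, whose measurement layer is not identifiable on its own. San Martín, Rolin and Castro (2013) handled guessing with equal slopes, and Kern and Culpepper (2020) identified a four-parameter model by tying items in pairs. To our knowledge, identifiability of the unrestricted 3PL and 4PL models with a normal trait has remained open; see San Martín (2016) and Noventa et al. (2024).

This paper analyzes the two layers jointly and proves the following.

- For multi-parameter models with enough attributes, the only obstruction to generic identifiability is an attribute that no item measures (Theorem 3.2).
- For two-parameter models, a bounded number of items with disjoint requirements identifies all the class proportions (Corollary 3.1).
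- The 3PL and 4PL models are generically identifiable with one item more than the parameter count demands (Corollary 3.2).
- The design itself is identified among all multi-parameter designs with no more parameters (Theorem 4.1).

Section 2 introduces the model. Section 3 gives the results for a known design, and Section 4 extends them to an unknown design. Section 5 discusses limitations. All proofs are in the Supplement.

## 2. Model Setup, Examples and Identifiability Issues

A subject has a trait $Z$ with standard normal law $\mu$ and an attribute profile $\alpha\in\{0,1\}^K$. Let $\sigma(x)=1/(1+e^{-x})$. Given $Z=z$, the attributes are independent with
$$
P(\alpha_k=1\mid Z=z)=\sigma_k(z):=\sigma(\ell_k(z)),\qquad \ell_k(z)=a_kz+b_k,\quad a_k>0 .
$$
The class proportions are therefore
$$
p_\alpha=\int\prod_{k=1}^K\sigma_k^{\alpha_k}(1-\sigma_k)^{1-\alpha_k}\,d\mu. \tag{2.1}
$$
Given $(\alpha,Z)$, the binary responses $R_1,\dots,R_J$ are independent, and $R_j=1$ with probability $\theta_j(\alpha)$. The function $\theta_j$ depends on exactly the attributes in $S_j=\{k:q_{j,k}=1\}$. We assume that $Q$ has no zero row and, unless stated otherwise, no zero column.

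### 2.1. Item Models

Each item follows one of the next two examples, and a test may mix them.

**Example 2.1 (Two-parameter items).** Here
$$
\theta_j(\alpha)=\theta_j^-+(\theta_j^+-\theta_j^-)\Gamma_j(\alpha),\qquad 0<\theta_j^-<\theta_j^+<1,
$$
where $\Gamma_j$ is a known nondecreasing Boolean function. Conjunction gives the DINA model and disjunction gives the DINO model. We also allow $\theta_j^+$ to be fixed at $1$.

**Example 2.2 (Multi-parameter items).** Here
$$
\theta_j(\alpha)=F_j\Big(\sum_{E\in\mathcal E_j}\beta_{j,E}\prod_{k\in E}\alpha_k\Big).
$$
The link $F_j$ is the identity, the exponential or $\sigma$. The family $\mathcal E_j$ consists of subsets of $S_j$ and contains the empty set and all singletons. The coefficients range over the open convex set on which $\theta_j$ lies in $(0,1)$ and is strictly increasing in each required attribute. This covers the main-effect models (ACDM, reduced RUM, LLM) and the monotone all-effect models (GDINA, LCDM).

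**Example 2.3 (3PL and 4PL models).** With $Q=I_J$ and two-parameter items,
$$
P(R_j=1\mid Z=z)=\theta_j^-+(\theta_j^+-\theta_j^-)\sigma(a_jz+b_j).
$$
This is the 4PL model. Fixing every $\theta_j^+$ at $1$ gives the 3PL model.

The parameters *involved in item $j$* are its item parameters and the pairs $(a_k,b_k)$, $k\in S_j$. Let $d$ be the largest number of parameters involved in one item. If every item requires at most $r$ attributes, then $d\le 2r+2$ for two-parameter models, $d\le3r+1$ for main-effect models, and $d\le2^r+2r$ in general.

### 2.2. Concept of Identifiability

A *design* is a $Q$-matrix together with a model for each item. Its parameter $t$ consists of all item parameters and all $(a_k,b_k)$, and it ranges over an open convex set. Two parameter values, possibly of different designs, are *equivalent* if a relabeling of the attributes turns the pairs $(a_k,b_k)$ and the functions $\theta_j$ of one into those of the other. For a fixed $Q$, such a relabeling can only permute identical columns.

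**Definition 2.1.** A model is *generically identifiable* if, for every $t$ outside a Lebesgue null set, each parameter value giving the same distribution of responses is equivalent to $t$. It is *generically locally identifiable* if the Jacobian of the response probabilities has full column rank outside a null set.

The first notion is global, since the competing value ranges over the whole parameter space. Generic results for free proportions, including those based on Allman, Matias and Rhodes (2009), do not directly apply here. The family (2.1) has dimension at most $2K$, so for $K\ge3$ it could lie inside their exceptional sets.

## 3. Identifiability Results for a Given Design

### 3.1. A General Condition

**Definition 3.1.** A set of items $\mathcal I$, which may contain $j$, is a *frame for item $j$* if the following hold.

- (C1) Each item of $\mathcal I$ requires an attribute that no other item of $\mathcal I\cup\{j\}$ requires.
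- (C2) Each two-parameter item of $\mathcal I$ shares no attribute with the other items of $\mathcal I\cup\{j\}$.

**Theorem 3.1.** *If every item has a frame of $d+1$ items, the model is generically locally identifiable. If every item has a frame of $d+2$ items, the model is generically identifiable.*

A frame need not measure any attribute of item $j$ a second time. Its role is to measure the trait.

The global statement rests on the identity $\partial_a\sigma(az+b)=z\,\partial_b\sigma(az+b)$. If identifiability failed on a set of positive measure, an analytic map would send parameters to competing parameters. We use the identity to show that this map is affine in the higher-order parameters of a frame item. The map can then be continued to the boundary of the parameter space, where it is seen to be a relabeling.

### 3.2. Results for Multi-Parameter Models

**Theorem 3.2.** *Suppose that every item is multi-parameter and requires at most $r$ attributes, and that*
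$$
K>r(d+r+1).
$$
*Then the model is generically identifiable if and only if $Q$ has no zero column.*

It suffices that $K>r(4r+2)$ for main-effect models and that $K>r(2^r+3r+1)$ for all-effect models. For $r=2$ these bounds read $K\ge21$ and $K\ge23$. No single-attribute items are needed, each attribute may be measured once, and $J$ may be as small as $K/r$.

Some lower bound on $K$ is unavoidable. A GDINA test with $r$ items, each requiring its own $r$ attributes, has $K=r^2$ and has more parameters than response patterns.

**Example 3.1.** Let $J=K$ and $S_j=\{j,j+1\}$, with indices modulo $K$. Under GDINA with free proportions there are $2^K-1+4K$ parameters, so the model is not identifiable. Under (2.1) we have $d=8$. For $K\ge15$, items $1,2,4,5,\dots,13,14$ form a frame for each of their ten members. By rotation every item has such a frame, so the model is generically identifiable.

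### 3.3. Results for Two-Parameter Models

**Corollary 3.1.** *Suppose that every item is two-parameter and requires at most $r$ attributes. If $3r+3$ items have pairwise disjoint sets $S_j$, the model is generically identifiable.*

The hypothesis can fail only if some set of at most $r(3r+2)$ attributes meets every $S_j$. The conclusion covers all $2^K$ proportions, including those of classes with identical ideal responses. With free proportions, only the sum over such classes can be identified.

The next example shows that Theorem 3.2 does not extend to all two-parameter designs.

**Example 3.2.** Take DINA items with attribute sets $\{1,2,k\}$ for $3\le k\le K$, and one more item with set $\{1\}$ and parameters $\theta^\pm$. Exchange $(a_1,b_1)$ with $(a_2,b_2)$. This preserves the joint law of $\alpha_1\alpha_2$ and the first $K-2$ responses.

When $\alpha_1\alpha_2=1$, the last item succeeds with probability $\theta^+$. When $\alpha_1\alpha_2=0$, the other responses are independent guesses. The response distribution is therefore unchanged if $\theta^-$ is replaced by the solution $\bar\theta^-$ of
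$$
(\theta^+-\bar\theta^-)P(\alpha_2=0)=(\theta^+-\theta^-)P(\alpha_1=0).
$$
On the open set where $P(\alpha_2=0)>P(\alpha_1=0)$, this solution is admissible and differs from $\theta^-$. So generic identifiability fails however large $K$ is.

### 3.4. Applications

**Corollary 3.2.** *Consider the 3PL model ($d=3$) or the 4PL model ($d=4$).*

*(a) It is generically locally identifiable if and only if $J\ge d+1$.*

*(b) It is generically identifiable if $J\ge d+2$.*

*(c) There is a null set of parameters of $d+2$ items with the following property. If some $d+2$ items of a test lie outside it, the whole test is identified, whatever the parameters of its other items.*

**Corollary 3.3.** *Suppose that $K\ge6$ and that $Q$ contains $I_K$. For generic parameters of these $K$ items and of the attributes, the response distribution determines those parameters, as well as the function $\theta_j$ and the $\boldsymbol q$-vector of every other item.*

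For comparison, strict identifiability of the DINA model with free proportions needs $I_K$, three items per attribute, and distinct columns outside $I_K$ (Gu and Xu, 2019). Even generic identifiability needs two items per attribute in that setting.

## 4. Extension to Unknown Designs

We now let a competing model have a different number of attributes, a different $Q$-matrix and different item models. Let $\mathfrak D_r$ be the finite set of designs on the $J$ items in which every item is multi-parameter and requires at most $r$ attributes.

**Theorem 4.1.** *There is a number $K_0(r)=2^{O(r^2)}$ with the following property. Let a design in $\mathfrak D_r$ have $K\ge K_0(r)$ attributes, and let its parameter $t$ lie outside a certain null set. If a design in $\mathfrak D_r$ with no more parameters gives the same response distribution at $t'$, then $t'$ is equivalent to $t$. In particular, the two designs have the same $K$, and the same $Q$ up to the order of the columns.*

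Thus a most parsimonious exact fit recovers $K$, $Q$ and all the functions $\theta_j$.

## 5. Discussion

The design conditions in the existing theory are largely the cost of leaving the class proportions free. Under the higher-order model they are not needed for multi-parameter items once $K$ is large, and they reduce to a mild disjointness condition for two-parameter items.

The results have several limits. They are generic, and they use the logistic-normal form (2.1). They give no bound on the sample size, which may be large when an attribute is measured only once. The threshold in Theorem 3.2 is probably not sharp, and it exceeds the values of $K$ in the data examples of Gu and Xu (2020). The constant in Theorem 4.1 is of qualitative interest only, and that theorem does not treat competitors with more parameters. Finally, global identifiability of the 3PL model with exactly four items, and of the 4PL model with exactly five, remains open.

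---

# Supplement

Section A states three technical lemmas. Section B proves a rigidity result that underlies all the global statements. Sections C and D prove the results of Sections 3 and 4, and Section E proves the lemmas.

## Section A: Notation and Technical Lemmas

For a function $h$ on $\{0,1\}^K$, put $[h](z)=E\{h(\alpha)\mid Z=z\}$. This is a multilinear polynomial in $\sigma_1(z),\dots,\sigma_K(z)$. Let $D_kh$ be the change in $h$ when $\alpha_k$ moves from $0$ to $1$. With a dot denoting a derivative in the parameters, the derivative of $[h]$ is
$$
[\dot h]+\sum_k\dot\ell_k\,\sigma_k(1-\sigma_k)\,[D_kh]. \tag{A.1}
$$
The coefficient of $\sigma_k^2$ in (A.1) is $-\dot\ell_k[D_kh]$.

For a set of items $T$, let
$$
\pi_T=P(R_j=1\text{ for all }j\in T)=\int\Big[\prod_{j\in T}\theta_j\Big]d\mu .
$$
The vector $\Pi_{\mathcal J}=(\pi_T)_{T\subseteq\mathcal J}$ is an invertible linear transform of the marginal distribution of the items in $\mathcal J$. We write $\Pi$ when $\mathcal J$ contains all items. Primes refer to a second design, and $s=\sigma(1-\sigma)$ is the logistic density.

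A parameter is *regular* if the $a_k$ are linearly independent over $\mathbb Q$ and the ratios $b_k/a_k$ are distinct. Almost every parameter is regular.

**Lemma A.1.**

*(a) The integral $\int[h]\,d\mu$ is real-analytic in $(a_k,b_k)_k$ on the set where all $a_k>0$.*

*(b) Let $f$ be continuous with polynomial growth, and let $a>0$. If $\int f(z)s(az+b)\,d\mu(z)=0$ for all $b$ in an open interval, then $f=0$.*

*(c) At and near a regular parameter, the functions $z^q\prod_k\sigma_k^{e_k}$, with $q\ge0$ and $e_k\in\{0,1,2\}$, are linearly independent.*

*(d) Let $t$ and $t'$ be regular parameters of two designs, and suppose that $[h]$ under $t$ equals $[h']$ under $t'$. Then $h=h'$ once attributes with equal $(a,b)$ are identified. In particular, both functions depend only on attributes common to $t$ and $t'$.*

**Lemma A.2.** *Let $\mathcal F$ be the algebra generated by $z,\sigma_1,\dots,\sigma_K$, and let $n\ge d+1$. Let $\phi_1,\dots,\phi_n\in\mathcal F$ have positive derivatives, and let $V_0,\dots,V_n\subset\mathcal F$ be subspaces of dimension at most $d$. There are $\delta>0$ and $\tau\in\mathbb R$ such that, after substituting $\delta z+\tau$ for $z$ in all these functions, the maps*
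$$
(f_i)_{i=1}^n\mapsto\Big(\sum_{i\in T}\int f_i\prod_{l\in T\setminus\{i\}}\phi_l\,d\mu\Big)_{T},
\qquad
f_0\mapsto\Big(\int f_0\prod_{l\in T}\phi_l\,d\mu\Big)_{T} \tag{A.2}
$$
*are injective on $V_1\times\dots\times V_n$ and on $V_0$, respectively. Here $T$ ranges over the subsets of $\{1,\dots,n\}$.*

**Lemma A.3.** *Let one design be generically locally identifiable, and let a second design have no more parameters. Suppose that, for a set of $t$ of positive measure, $\Pi(t)=\Pi'(t')$ for some $t'$ not equivalent to $t$. Then there is an analytic diffeomorphism $\Psi$ between nonempty connected open subsets of the two parameter spaces such that $\Pi'\circ\Psi=\Pi$ and $\Psi(t)$ is never equivalent to $t$.*

## Section B: A Rigidity Result

Consider two designs, regular parameters $t$ and $t'$, and four items labeled $0,1,2,3$. We make two assumptions.

**(B1)** There are attribute sets $C$ and $C'$ such that the sets $P_i=S_i\setminus C$, $0\le i\le3$, are pairwise disjoint, and so are the sets $P_i'=S_i'\setminus C'$. The sets $P_1,P_2,P_3$ are nonempty. In either design, a two-parameter item among $1,2,3$ requires no attribute of $C$, respectively $C'$.

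For $i=1,2,3$, let $x_i$ consist of the item parameters of item $i$ and $\eta_i=(a_k,b_k)_{k\in P_i}$. Define $x_i'$ and $\eta_i'$ likewise.

**(B2)** For $i=1,2,3$ there is an analytic manifold $Y_i$ of pairs $(x_i,x_i')$. It passes through the pair given by $(t,t')$, and both of its projections are submersions. With all other parameters held at $t$ and $t'$, we have $\pi_T=\pi_T'$ on $Y_1\times Y_2\times Y_3$ for every $T\subseteq\{0,1,2,3\}$.

**Proposition B.1.** *Under (B1) and (B2), $\theta_0=\theta_0'$ once attributes with equal $(a,b)$ are identified.*

The proof uses a third measurement as a complete family of test functions, an idea familiar from Hu and Schennach (2008).

**Proof.** For $\gamma\in\{0,1\}^C$ put
$$
w_\gamma(z)=P(\alpha_C=\gamma\mid Z=z),\qquad \phi_i(\gamma,z)=E\{\theta_i(\alpha)\mid\alpha_C=\gamma,\,Z=z\}.
$$
By (B1),
$$
\pi_T=\int\sum_\gamma w_\gamma\prod_{i\in T}\phi_i\,d\mu .
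$$

Let $i\in\{1,2,3\}$ and $k\in P_i$, and fix a pattern of the other attributes in $P_i$. Then $D_k\theta_i$ becomes a function $\Delta(\gamma)$. By (B1) and monotonicity, $\Delta$ is either identically zero or positive for every $\gamma$. Call the pattern *pivotal* in the second case. At least one pattern is pivotal, and so
$$
\partial_{b_k}\phi_i=g_k(\gamma,z)\,s(\ell_k),\qquad \partial_{a_k}\phi_i=z\,\partial_{b_k}\phi_i, \tag{B.1}
$$
where $g_k>0$ does not depend on $(a_k,b_k)$. The same statements hold in the second design.

By (B2), we can choose an analytic map $\eta_i\mapsto(x_i,x_i')\in Y_i$ on a small box, passing through the base point, along which the item parameters of the first design are fixed. Derivatives of primed quantities with respect to $\eta_i$ are taken along this map.

**Step 1.** *For each $k\in P_i$ there is $m\in P_i'$ with $\partial_{b_k}\ell_m'\not\equiv0$.*

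Suppose not, say for $i=1$. As $b_k$ varies, $\phi_1'$ then stays in a fixed finite-dimensional space. Hence there are distinct values $b^{(1)},\dots,b^{(N)}$ and constants $u_\nu$, not all zero, with $\sum_\nu u_\nu\,\partial_{b_k}\phi_1'|_{b^{(\nu)}}=0$.

Apply this combination of derivatives to $\pi_{\{1,3\}}=\pi'_{\{1,3\}}$. The right side vanishes on all of $Y_3$. Differentiate the left side in $b_l$ for some $l\in P_3$. Lemma A.1(b) gives
$$
\Big(\sum_\gamma w_\gamma g_kg_l\Big)\sum_\nu u_\nu\, s(a_kz+b^{(\nu)})=0 .
$$
The first factor is positive. The translates of $s$ have different poles and are thus linearly independent. This is a contradiction.

In particular each $P_i'$ is nonempty, so the hypotheses are symmetric in the two designs.

**Step 2.** *The function $\theta_1'$ does not vary with $\eta_1$, and $\eta_1'$ is an affine function of $\eta_1$.*

By Step 1, we can fix a value of $\eta_2$ and attributes $l\in P_2$, $n\in P_2'$ such that $B:=\partial_{b_l}\ell_n'\ne0$. Put $A=\partial_{a_l}\ell_n'$. Both are polynomials in $z$ of degree at most one.

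Let $k\in P_1$. By (B.1), the operator $\partial_{a_k}\partial_{b_l}-\partial_{b_k}\partial_{a_l}$ annihilates $\pi_{\{1,2,3\}}$. Therefore
$$
\int\sum_\gamma w_\gamma'\,W_\gamma\,\phi_3'\,d\mu=0,\qquad
W_\gamma=\partial_{a_k}\phi_1'\,\partial_{b_l}\phi_2'-\partial_{b_k}\phi_1'\,\partial_{a_l}\phi_2' .
$$
By (B2), this holds for all $x_3'$ near its base value. Differentiate in $b_m'$ for some $m\in P_3'$. Lemma A.1(b) gives $\sum_\gamma w_\gamma'W_\gamma g_m'=0$.

By Lemma A.1(c), this is an identity of polynomials in $z$ and the functions $\sigma(\ell'_\cdot)$, regarded as independent variables. The $w_\gamma'$ are linearly independent polynomials in the variables of $C'$, and these variables do not occur in $W_\gamma g_m'$. Hence $W_\gamma=0$ for every $\gamma$. Taking the coefficient of $\sigma(\ell_n')^2$ by means of (A.1), we obtain
$$
B\,\partial_{a_k}\phi_1'=A\,\partial_{b_k}\phi_1'\qquad\text{for all }k\in P_1,\ \gamma\text{ and }\eta_1. \tag{B.2}
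$$

Suppose that $A=cB$ for a constant $c$. Then $(\partial_{a_k}-c\,\partial_{b_k})\pi_{\{1\}}=0$ on the box. By (B.1) and Lemma A.1(b), $(z-c)\sum_\gamma w_\gamma g_k=0$, which is false. So $A$ and $B$ are linearly independent, and therefore coprime.

For $m\in P_1'$, the coefficient of $\sigma(\ell_m')^2$ in (B.2) gives $B\,\partial_{a_k}\ell_m'=A\,\partial_{b_k}\ell_m'$. Thus
$$
\partial_{a_k}\ell_m'=\lambda_{mk}A,\qquad \partial_{b_k}\ell_m'=\lambda_{mk}B
$$
for real numbers $\lambda_{mk}$, which may depend on $\eta_1$. What remains of (B.2) is $B\,\partial_{a_k}\theta_1'=A\,\partial_{b_k}\theta_1'$. Both derivatives must vanish, so $\theta_1'$ does not vary.

Write $\ell_m'=uA+vB$ with real functions $u,v$ of $\eta_1$. Then $u$ depends only on the slopes, $v$ depends only on the intercepts, and $\partial_{a_k}u=\partial_{b_k}v=\lambda_{mk}$. Hence the matrix $\Lambda=(\lambda_{mk})$ is constant, and
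$$
\ell_m'=\ell_m^0+\sum_{k\in P_1}\lambda_{mk}(a_kA+b_kB) \tag{B.3}
$$
for fixed affine functions $\ell_m^0$.

Use (B.3) to define $\eta_1'$ for all $\eta_1$. Let $\Omega$ be the open convex set on which all slopes in $\eta_1$ and $\eta_1'$ are positive. By Lemma A.1(a), the equalities $\pi_{\{1\}}=\pi_{\{1\}}'$ and $\pi_{\{0,1\}}=\pi'_{\{0,1\}}$ extend to $\Omega$.

**Step 3.** *The matrix $\Lambda$ is invertible.*

If $\Lambda v=0$, then $\sum_kv_k\,\partial_{b_k}\pi_{\{1\}}=0$ on the box. By analyticity this holds for all intercepts. Fix $k$ and send the other intercepts in $P_1$ to $\pm\infty$ according to a pivotal pattern. The derivative in $b_k$ has a positive limit and the other derivatives tend to zero, so $v_k=0$.

Thus $\Lambda$ is injective and $|P_1'|\ge|P_1|$. Exchanging the two designs gives the reverse inequality.

**Step 4.** *The polynomial $B$ is constant.*

Suppose that $B=B_1(z-z_0)$ with $B_1\ne0$. Choose $v$ with all $v_k\ne0$ and all $B_1(\Lambda v)_m>0$. Move the intercepts of $\eta_1$ along $b+uv$ and let $u\to\infty$. This ray stays in $\Omega$, and the slopes $a_m'$ grow linearly in $u$.

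Since $s(x)\le e^{-|x|}$, the gradient of $\pi_{\{1\}}$ in $\eta_1$ decays exponentially in $u$. The map (B.3) is invertible, so the gradient of $\pi_{\{1\}}'$ in $\eta_1'$ also decays exponentially. Consequently
$$
\int\sum_\gamma w_\gamma'\,\partial_z\phi_1'\,d\mu=\sum_{m\in P_1'}a_m'\frac{\partial\pi_{\{1\}}'}{\partial b_m'}\longrightarrow0 .
$$
The integrand is nonnegative. For any fixed $\gamma$, the left side is therefore at least a positive constant times $\phi_1'(\gamma,z_0+1)-\phi_1'(\gamma,z_0-1)$. By (B.3), $\ell_m'(z_0\pm1)\to\pm\infty$ for all $m\in P_1'$. So this difference has a positive limit, which is a contradiction.

**Step 5.** *Each $k\in P_1$ satisfies $\ell_k=\ell_m'$ for some $m\in P_1'$.*

By Step 4, the slopes in $\eta_1'$ do not depend on the intercepts in $\eta_1$. Hence $\Omega$ is invariant under shifts of these intercepts.

Fix $k$. Choose $v$ with $v_k=0$ whose other entries are nonzero, with signs following a pivotal pattern. Choose it so that $(\Lambda v)_m=0$ only if row $m$ of $\Lambda$ is supported on column $k$. By Step 3 there is at most one such row.

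Let $u\to\infty$ along $b+uv$, and write $(a,b)$ for $(a_k,b_k)$. Then $\pi_{\{1\}}$ tends to $c+\int\sigma(az+b)[\Delta]\,d\mu$, where $c$ does not depend on $(a,b)$ and $\Delta$ is a positive function of $\alpha_C$. This limit is strictly increasing in $b$. If no row of $\Lambda$ were supported on column $k$, the limit of $\pi'_{\{1\}}$ would be constant. So there is exactly one such row $m$, and
$$
c+\int\sigma(az+b)[\Delta]\,d\mu=c'+\int\sigma(a'z+b')[\Delta']\,d\mu. \tag{B.4}
$$
Here $\Delta'$ is a function of $\alpha_{C'}$, and by (B.3),
$$
a'=a_m'=\kappa a+a^0,\qquad b'=b_m'=\rho b+\xi a+b^0,\qquad \kappa\rho\ne0 .
$$
Equation (B.4) holds for $a$ in an open interval and all $b\in\mathbb R$. It forces $\Delta'\not\equiv0$, so $\Delta'>0$, and it forces $\rho>0$. Letting $b\to\mp\infty$ gives $c=c'$ and $\int[\Delta]\,d\mu=\int[\Delta']\,d\mu$.

Let $U$ and $U'$ have laws proportional to $[\Delta]\,d\mu$ and $[\Delta']\,d\mu$, and let $X$ be an independent standard logistic variable. Then (B.4) says that
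$$
\rho(X-aU)+\xi a+b^0\ \overset{d}{=}\ X-(\kappa a+a^0)U'.
$$
Comparing variances as polynomials in $a$ gives $a^0=0$ and then $\rho=1$. Comparing means gives $b^0=0$. The characteristic function of $X$ has no zeros, so $U-\xi\overset{d}{=}\kappa U'$, with $\kappa=a'/a>0$.

The densities of $U$ and $U'$ lie between two positive multiples of the standard normal density. This forces $\kappa=1$ and $\xi=0$. Hence $(a',b')=(a,b)$ and $[\Delta]=[\Delta']$.

**Step 6.** Take the same limit in $\pi_{\{0,1\}}=\pi_{\{0,1\}}'$ and differentiate in $b$. Lemma A.1(b) gives $[\Delta\theta_0]=[\Delta'\theta_0']$. This identity and $[\Delta]=[\Delta']$ involve only parameters held at $t$ and $t'$. By Lemma A.1(d), $\Delta=\Delta'$ and $\Delta\theta_0=\Delta'\theta_0'$ once attributes with equal $(a,b)$ are identified. Since $\Delta>0$, we conclude that $\theta_0=\theta_0'$. ∎

If this conclusion holds for every item, then $t$ and $t'$ are equivalent, because every attribute of either design affects some item.

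## Section C: Proofs of Results in Section 3

**Lemma C.1.** *Let $\mathcal I$ be a frame for $j$ with $|\mathcal I|\ge d+1$. As a function of the parameters involved in $\mathcal I\cup\{j\}$, the map $\Pi_{\mathcal I\cup\{j\}}$ is an immersion outside a closed null set.*

**Proof.** By analyticity, it suffices to find one point where the map is an immersion. Start from a regular parameter. Call an attribute of $i\in\mathcal I$ *private* if no other item of $\mathcal I\cup\{j\}$ requires it, and *shared* otherwise.

For a multi-parameter item $i\in\mathcal I$, write $\theta_i=F_i(u_i+v_i)$, where $u_i$ collects the terms that contain no shared attribute. Replace $\theta_i$ by $F_i(u_i+\varepsilon v_i)$, which is admissible for $0<\varepsilon\le1$. The two-parameter items of $\mathcal I$ have no shared attributes and are left unchanged. Let $\theta_i^0$ be the limit as $\varepsilon\to0$, and put $\phi_i=[\theta_i^0]$. Then $\theta_i^0$ depends only on private attributes, and $\phi_i$ has a positive derivative by (C1).

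Consider the Jacobian of $\Pi_{\mathcal I}$ in the parameters involved in $\mathcal I$, and divide the columns of the shared attributes by $\varepsilon$. As $\varepsilon\to0$, it converges to the first map in (A.2), applied to
$$
f_i=[\dot\theta_i]+\sum_{k\in S_i}\dot\ell_k\,\sigma_k(1-\sigma_k)[h_{ik}].
$$
Here $h_{ik}=D_k\theta_i^0$ for a private attribute. For a shared attribute, $h_{ik}=F_i^{(1)}(u_i)D_kv_i$, where $F_i^{(1)}$ is the derivative of the link. For a multi-parameter item,
$$
\dot\theta_i=F_i^{(1)}(u_i)\sum_E\dot\beta_{i,E}\prod_{k\in E}\alpha_k .
$$
For a two-parameter item, $\dot\theta_i$ is the ordinary derivative.

Every $h_{ik}$ is nonzero. By Lemma A.1(c), $f_i=0$ forces first $\dot\ell_k=0$ for all $k\in S_i$, and then $\dot\theta_i=0$. So the direction of differentiation is determined by $(f_i)_{i\in\mathcal I}$. Each $f_i$ lies in a space $V_i$ of dimension at most $d$.

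If $j\notin\mathcal I$, consider also the parameters involved in $j$ but not in $\mathcal I$. They do not affect $\Pi_{\mathcal I}$. The derivatives of $\pi_{T\cup\{j\}}$, $T\subseteq\mathcal I$, in these parameters converge to the second map in (A.2). There $f_0$ is the derivative of $[\theta_j]$. It determines the direction in the same way, and it lies in a space $V_0$ of dimension at most $d$.

The substitution in Lemma A.2 amounts to replacing $(a_k,b_k)$ by $(\delta a_k,b_k+\tau a_k)$. After it, both limiting blocks are injective. The Jacobian is block triangular, so it is injective for small $\varepsilon$. ∎

**Proof of Theorem 3.1.** Every parameter is involved in some item, so Lemma C.1 gives the local statement. The global statement uses one spare item, in the spirit of the passage from non-defectivity to identifiability in Casarotti and Mella (2023).

Suppose that generic identifiability fails, and take $\Psi$ from Lemma A.3. Fix a frame of size $d+2$ for each item, and note that subsets of frames are frames. Choose $t$ so that $t$ and $t'=\Psi(t)$ are regular, and so that both avoid the null sets of Lemma C.1 for these frames and their subsets of size $d+1$.

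Fix an item $j$ with frame $\mathcal I$. Label $j$ as $0$, and label three other items of $\mathcal I$ as $1,2,3$. Let $C=C'$ be the set of attributes required by at least two items of $\mathcal J=\mathcal I\cup\{j\}$. Then (B1) holds.

For $i=1,2,3$, varying $x_i$ does not change $\Pi_{\mathcal J\setminus\{i\}}$, and this map is an immersion near $t'$. So the components of $\Psi$ involved in $\mathcal J\setminus\{i\}$ do not depend on $x_i$ near $t$. Now vary only $(x_1,x_2,x_3)$. Then $x_i'$ is a function of $x_i$ alone, and the other components of $\Psi$ involved in $\mathcal J$ are constant.

The map $x_i\mapsto x_i'$ is an immersion, because $\Pi_{\mathcal J}$ is an immersion at $t$. It is therefore a local diffeomorphism, and its graph $Y_i$ satisfies (B2).

Proposition B.1 now applies to every item $j$. Hence $\Psi(t)$ is equivalent to $t$, contradicting the choice of $\Psi$. ∎

**Proof of Theorem 3.2.** The parameters of an attribute with a zero column do not affect the responses, so the condition is necessary.

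For sufficiency, choose a minimal set of items whose sets $S_i$ cover all the attributes. It has at least $K/r$ members, and hence at least $d+r+2$. By minimality, each member requires an attribute that no other member requires. Fix one such attribute for each member.

The cover is a frame for each of its members. For any other item $j$, discard the at most $r$ members whose chosen attribute lies in $S_j$. At least $d+2$ members remain, and they form a frame for $j$. Theorem 3.1 applies. ∎

**Proof of Corollary 3.1.** Given $j$, discard the at most $r$ disjoint items that meet $S_j$, and add $j$. This leaves a frame for $j$ with at least $2r+4\ge d+2$ items. ∎

**Proof of Corollary 3.2.** When $Q=I_J$, every set of items is a frame. Theorem 3.1 gives (b) and the sufficiency in (a). If $J\le d$, then $dJ>2^J-1$, which gives the necessity.

For (c), part (b) identifies the curves $\phi_1,\dots,\phi_{d+2}$ of the generic items. Let $\phi$ and $\bar\phi$ be two candidate curves for another item. Then $\phi-\bar\phi$ is orthogonal in $L^2(\mu)$ to every multilinear polynomial in $\phi_1,\dots,\phi_{d+2}$.

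After clearing its positive denominators, $\phi-\bar\phi$ is a combination of at most four real exponentials. If it is not zero, it changes sign at $n\le3$ points $z_1,\dots,z_n$. The product $\prod_{i\le n}\{\phi_i-\phi_i(z_i)\}$ changes sign at exactly these points, so it is not orthogonal to $\phi-\bar\phi$. Hence $\phi=\bar\phi$, and the curve determines its parameters. ∎

**Proof of Corollary 3.3.** The $K$ single-attribute items form a test with $d\le4$, so Theorem 3.1 identifies their parameters and all $p_\alpha$. The matrix of their response probabilities given $\alpha$ is a Kronecker product of invertible $2\times2$ matrices. Their joint law with any other response $R_j$ therefore determines $p_\alpha\theta_j(\alpha)$ for every $\alpha$. Since $p_\alpha>0$, this determines $\theta_j$ and hence $S_j$. ∎

## Section D: Proof of Theorem 4.1

A *sunflower* is a family of sets whose pairwise intersections all equal one set, called the core. Any family of more than $q!\,(N-1)^q$ distinct sets of size at most $q$ contains a sunflower with $N$ members (Erdős and Rado, 1960). Put
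$$
e=2(2^r+2r),\qquad n=90e^2,\qquad K_0(r)=r\,(2r)!\,(n+2r+2)^{2r}.
$$
The true design is generically locally identifiable, by the proof of Theorem 3.2. There are finitely many competing designs. If the theorem fails, Lemma A.3 gives a map $\Psi$ for one of them.

Choose $t$ so that $t$ and $t'=\Psi(t)$ are regular, and so that every subcollection of the coordinates of $(t,\Psi(t))$ has its maximal rank at $t$. Almost every $t$ in the domain qualifies, and these ranks are then constant near $t$. Fix an item $j$. It suffices to verify (B1) and (B2) with $j$ as item $0$, since Proposition B.1 then contradicts the choice of $\Psi$.

**Step 1: a common sunflower.** There are at least $K/r$ items with distinct sets $S_i$. Among their disjoint unions $S_i\sqcup S_i'$, some $n+2r+2$ form a sunflower with core $C\sqcup C'$. Discard item $j$, the at most one item with $P_i=\varnothing$, and the at most $2r$ items for which $P_i\sqcup P_i'$ meets $S_j\sqcup S_j'$. Label $n$ of the remaining items $1,\dots,n$. Any three of them satisfy (B1) together with $j$.

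Define $x_i$ and $x_i'$ as in Section B. Let $x_0$ consist of the item parameters of $j$ and the parameters of the attributes in $C\cup S_j$, and define $x_0'$ likewise. Regard $y_i=(x_i,x_i')$ as a function of $t$ through $\Psi$, and let $M_i$ be the span of the differentials of its coordinates at $t$. Then $\dim M_0\le2e$, and $\dim M_i\le e$ for $i\ge1$.

**Step 2: three items that vary independently.** We use a linear-algebraic form of the conditioning argument of Raghavendra and Tan (2012). Let $i_1,\dots,i_n$ be a uniformly random ordering of the items, and put
$$
N_q=M_0+M_{i_1}+\dots+M_{i_q},\qquad h_q=E(\dim N_{q+1}-\dim N_q)\in[0,e].
$$
The nonnegative integer
$$
G_q=\sum_{\nu=1}^3\big\{\dim(N_q+M_{i_{q+\nu}})-\dim N_q\big\}-\big\{\dim N_{q+3}-\dim N_q\big\}
$$
has mean $2h_q-h_{q+1}-h_{q+2}$. These means telescope, and their sum over $0\le q<6e$ is at most $3e$. So $P(G_q>0)\le1/2$ for some $q<6e$.

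Call an item $i$ *constrained* if $N_q$ has a nonzero intersection with the span of $dx_i$ or with the span of $dx_i'$. The spans of the $dx_i$ are independent. So are those of the $dx_i'$, because $\Psi$ is a diffeomorphism. Hence at most $2\dim N_q\le14e^2$ items are constrained. The probability that one of $i_{q+1},i_{q+2},i_{q+3}$ is constrained is at most $42e^2/(n-6e)<1/2$.

Thus some ordering has $G_q=0$ with none of these three items constrained. Let $\mathcal L$ be the local manifold through $t$ on which $y_0,y_{i_1},\dots,y_{i_q}$ are constant, and rename the three items $1,2,3$. By the constant rank theorem, each $Y_i=y_i(\mathcal L)$ is locally an analytic manifold. Both of its projections are submersions, because item $i$ is not constrained.

The equality $G_q=0$ says that $(y_1,y_2,y_3)$ is a submersion from $\mathcal L$ to $Y_1\times Y_2\times Y_3$. Its image therefore contains a neighborhood of the base point. For $T\subseteq\{j,1,2,3\}$, the probabilities $\pi_T$ and $\pi_T'$ depend only on $(y_0,y_1,y_2,y_3)$, and they agree on $\mathcal L$. After shrinking the $Y_i$, this is (B2). ∎

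## Section E: Proofs of Technical Lemmas

**Proof of Lemma A.1.**

(a) Let $(a,b)$ range over a small complex neighborhood of a real point with positive slope. For real $z$, the condition $|\mathrm{Re}(az+b)|\le1$ bounds $|z|$, and so it implies $|\mathrm{Im}(az+b)|\le1$. Thus $\sigma(az+b)$ is holomorphic in $(a,b)$ and bounded uniformly in $z$. Integrals of products of such functions are holomorphic.

(b) The integral is analytic in $b$, so it vanishes for all real $b$. After a change of variable it is the convolution of an integrable function with the logistic density. The Fourier transform of that density has no zeros, so $f=0$.

(c) Multiply a linear relation by $\prod_k(1+e^{\ell_k})^2$. This maps the polynomials of degree at most two in each $\sigma_k$ bijectively onto those of degree at most two in each $e^{\ell_k}$. At and near a regular parameter, the rates $\sum_ke_ka_k$ with $e_k\in\{0,1,2\}$ are distinct. Exponentials with distinct rates are linearly independent over $\mathbb R[z]$.

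(d) We read the attributes from the poles of $[h]$, as Fefferman (1994) did for neural networks. The function $\sigma_k$ has simple poles at
$$
z_n=\{-b_k+(2n+1)\pi\mathrm i\}/a_k,\qquad n\in\mathbb Z.
$$
By regularity, no other $\sigma_l$ has a pole on this vertical line. The residue of $[h]$ at $z_n$ is $[D_kh](z_n)/a_k$.

For $l\ne k$ we have $e^{\ell_l(z_n)}=c_l\,e^{(2n+1)\pi\mathrm i a_l/a_k}$, with $c_l>0$ and $c_l\ne1$. By Weyl's equidistribution theorem, the vector of these phases is equidistributed on a torus. If $h$ depends on $\alpha_k$, the residue is a nonzero rational function of the phases with no poles on the torus. Its zero set there is closed and null, so $z_n$ is a pole of $[h]$ for a set of $n$ of density one. If $h$ does not depend on $\alpha_k$, the line carries no pole.

The position of a line of poles gives $b_k/a_k$, and the density of poles along it gives $a_k$. So $[h]$ determines the pairs $(a_k,b_k)$ of the attributes on which $h$ depends. Part (c) then determines $h$. ∎

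**Proof of Lemma A.2.** Choose $\tau$ at which the Wronskians of bases of $V_0,\dots,V_n$ are all nonzero. Each $V_i$ then has a basis $f_{iq}$, $0\le q<\dim V_i$, with $f_{iq}(z)=(z-\tau)^q+O(|z-\tau|^{q+1})$. As $\delta\to0$,
$$
\delta^{-q}f_{iq}(\delta z+\tau)\to z^q,\qquad
\psi_i(z):=\frac{\phi_i(\delta z+\tau)-\phi_i(\tau)}{\delta\,\partial_z\phi_i(\tau)}\to z .
$$
These functions are dominated by a fixed polynomial in $|z|$, because all derivatives of elements of $\mathcal F$ have polynomial growth.

An element of the kernel of the first map satisfies $\sum_i\int f_i\,\partial_iH(\phi_1,\dots,\phi_n)\,d\mu=0$ for every multilinear polynomial $H$. So we may replace each $\phi_i$ by $\psi_i$, at the cost of rescaling $f_i$. The same replacement preserves the kernel of the second map. It remains to show that the two limiting maps are injective on polynomials of degree less than $d$.

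The first limit sends $(f_i)$ to $\big(\sum_{i\in T}\int f_iz^{|T|-1}d\mu\big)_T$. Suppose this vanishes, and fix $q$ with $1\le q\le d$. The $n$ numbers $\int f_iz^{q-1}d\mu$ sum to zero over every subset of size $q$. Since $q<n$, they are all equal, and hence all zero. Thus $f_i$ is orthogonal to every polynomial of degree less than $d$, and $f_i=0$.

The second limit records $\int f_0z^q\,d\mu$ for $0\le q\le n$, so it is injective as well. ∎

**Proof of Lemma A.3.** The inequivalent pairs $(t,t')$ form an open set, and those with $\Pi(t)=\Pi'(t')$ form a real-analytic subset of it. Such a set is a countable union of analytic manifolds (Bierstone and Milman, 1988). Its projection to $t$ has positive measure. By Sard's theorem, the projection of one of these manifolds has a regular point, and so it has a local analytic section $t\mapsto(t,\Psi(t))$.

Restrict to an open set on which $d\Pi$ is injective. Since $d\Pi=d\Pi'\circ d\Psi$, the differential $d\Psi$ is injective. The second parameter space has no larger dimension, so $d\Psi$ is invertible. The inverse function theorem completes the proof. ∎
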